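\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Mb}{\overline{M}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Loop spaces of Poincar\'e duality complexes]
{The loop space of a Poincar\'e duality complex and its top cell in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a simply-connected Poincar\'e duality complex and let $\Mb$ be the complement of its top cell. Over any field, we show that $H_*(\Omega\Mb)\to H_*(\Omega M)$ is onto if and only if the cohomology ring of $M$ needs at least two generators. Over the integers, it is split onto if and only if the rational cohomology ring needs at least two generators. We deduce that $\Omega M$ retracts off $\Omega\Mb$ whenever a sphere of any dimension retracts off $\Mb$, subject to a cup square condition in the middle dimension, and obtain local retractions in a sharp range of primes.
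\end{abstract}

\maketitle

\section{Introduction}

The homotopy type of a closed manifold depends delicately on how its top cell is attached. Much of this dependence can disappear after looping, and a good deal of recent work has gone into finding out when it does. Throughout, $M$ is a simply-connected Poincar\'e duality complex of dimension $n\geq4$, with a minimal cell structure. If $\Mb$ is its $(n-1)$-skeleton, there is a homotopy cofibration
\[S^{n-1}\stackrel{\alpha}{\longrightarrow}\Mb\stackrel{i}{\longrightarrow}M.\]
The map $\alpha$ is \emph{inert} if $\Omega i$ has a right homotopy inverse. For a field $\K$, it is \emph{$\K$-inert} if $\Omega i$ is onto in homology with coefficients in $\K$. An algebra is \emph{monogenic} if it can be generated by one element.

Halperin and Lemaire~\cite{HL} proved that $\alpha$ is $\Q$-inert unless $H^*(M;\Q)$ is monogenic. F\'elix and Tanr\'e~\cite{FT} extended this, for manifolds, to fields whose characteristic exceeds a bound depending on $M$. The bound is at least $n$.

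Integrally, Beben and Theriault~\cite{BT1} considered $(m-1)$-connected complexes for which $\Mb$ has a wedge summand $S^m\vee S^{n-m}$ carrying the cup products of $S^m\times S^{n-m}$. They showed that $\alpha$ is inert and that $\Omega M$ depends only on $\Mb$. Theriault~\cite{T} later proved inertness when a sphere of the bottom dimension $m$ retracts off $M$ itself, and further cases appear in~\cite{H1,H2,ST}. Most recently, Basu, Chenery, Huang, Stanton and Theriault~\cite{BCHST} proved inertness away from an explicit finite set of primes, under conditions on the low-dimensional homology of $M$.

In this paper we settle the homological question for every field and for the integers, and then use the answer to construct retractions of spaces. Let $a\in H_{n-2}(\Omega\Mb)$ be the Hurewicz image of the adjoint of $\alpha$, and write $P_X(z)$ for the Poincar\'e series of $X$.

\begin{theorem}\label{homology}
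The following hold:
\begin{itemize}
\item[(a)] for any field $\K$, the map $\alpha$ is $\K$-inert if and only if $H^*(M;\K)$ is not monogenic. In that case
\[H_*(\Omega M;\K)\cong H_*(\Omega\Mb;\K)/(a)\quad\mbox{and}\quad
\frac{1}{P_{\Omega M}(z)}=\frac{1}{P_{\Omega\Mb}(z)}+z^{n-2};\]
\item[(b)] the map $H_*(\Omega\Mb;\Z)\to H_*(\Omega M;\Z)$ is a surjection if and only if it is a split surjection, if and only if $H^*(M;\Q)$ is not monogenic.
\end{itemize}
\end{theorem}

No restriction is placed on the characteristic, the connectivity or the torsion. Turning from homology to spaces, we have the following.

\begin{theorem}\label{sphere}
Suppose that, for some $k\geq2$, a map $h\colon\Mb\to S^k$ has a right homotopy inverse. If $n=2k$, suppose also that the class $x\in H^k(M)\cong H^k(\Mb)$ pulled back from a generator satisfies $x^2=0$. Then $\alpha$ is inert and there is a homotopy equivalence
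\[\Omega\Mb\simeq\Omega M\times\Omega\bigl(S^{n-1}\vee(S^{n-1}\wedge\Omega M)\bigr).\]
The same holds if hypotheses and conclusion are localized at a nonempty set of primes.
\end{theorem}

For Poincar\'e duality complexes, this contains the inertness statement of the main theorem of~\cite{BT1}, as well as~\cite[Theorem~1.1]{T}. Only one sphere is needed, it may have any dimension, and $h$ need not extend over $M$. The condition on $x^2$ cannot be dropped, as $\mathbb{C}P^2$ shows. Theorem~\ref{sphere} is a special case of Theorem~\ref{lefschetz}, which also applies to some complexes with no sphere retract.

Not every homology splitting comes from a splitting of spaces: the top cell of $SU(3)$ is not inert at the prime~$2$~\cite{BCHST}. The next result limits the primes at which this can happen.

\begin{theorem}\label{primes}
The following hold:
\begin{itemize}
\item[(a)] if $H^*(M;\Q)$ is not monogenic, then $\alpha$ is inert after inverting finitely many primes;
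\item[(b)] suppose also that $M$ is $(m-1)$-connected, $m\geq2$, and let $p>\frac{n-2m+2}{2}$ be an odd prime. Then $\alpha$ is inert at $p$ if either $n\leq3m-1$, or a direct summand of $H^m(M;\Z)$ is generated by a class $x\neq0$ with $x^2=0$ locally at $p$;
\item[(c)] for each odd prime $p$ and odd $m\geq3$, there is a simply-connected closed manifold of dimension $n=2m+2p-2$, with the cohomology ring of $S^m\times S^{n-m}$, whose top cell is not inert at $p$.
\end{itemize}
\end{theorem}

Part~(a) needs none of the homological conditions of~\cite{BCHST}, although it does not name the primes. Part~(b) applies whenever $m$ is odd and $H_m(M)$ is infinite. There the previous bound was $p>\frac{n-m+3}{2}$~\cite{T,BCHST}, and part~(c) shows that the new bound is best possible. We do not know whether the bound in~(b) suffices for every $M$ whose rational cohomology is not monogenic.

These results also show that much of $\Omega M$ is determined by the skeleton.

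\begin{corollary}\label{rigid}
Let $M$ and $N$ be simply-connected $n$-dimensional Poincar\'e duality complexes with $\Mb\simeq\overline N$, neither having monogenic rational cohomology. Then:
\begin{itemize}
\item[(a)] $H_*(\Omega M;\Z)\cong H_*(\Omega N;\Z)$ as graded groups;
\item[(b)] if both top cells are inert at $p$, then $\Omega M\simeq\Omega N$ locally at $p$.
\end{itemize}
\end{corollary}

To prove Theorem~\ref{homology}, we use duality for the pair $(\Mb,S^{n-1})$ to construct derivations of $H_*(\Omega\Mb)$ with prescribed values on $a$. These show that $a$ satisfies no unexpected relations unless the quotient by $a$ is finite dimensional. A finite quotient forces the Betti numbers of $\Omega M$ to be bounded, and then a theorem of McCleary applies. The derivations are a form of the intersection bracket of Massuyeau and Turaev~\cite{MT}, for which the boundary sphere is a moment map in the sense of noncommutative geometry~\cite{CBEG}. The freeness property they establish is Anick's~\cite{An}. To prove Theorem~\ref{sphere}, we push the graph of a self-map of $\Mb$ with Lefschetz number zero off the diagonal of $M\times M$. This adapts the classical use of fixed point free maps to section configuration space fibrations~\cite{FN}.

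\section{A general homology calculation}

This section proves Theorem~\ref{homology}. Set $d=n-2$. We use the Koszul sign rule, and write coproducts as $x\mapsto\sum x'\otimes x''$ and antipodes as $S$. The positive degree part of $\Lambda$ is $\Lambda_+$, the free product of algebras is denoted by $*$, and $\K[a]$ is the free associative algebra on $a$.

\medskip\noindent\textbf{Observations}:
\begin{itemize}
\item[(1)] For a simply-connected finite complex $X$, the Betti numbers of $\Omega X$ over $\K$ are bounded if and only if $H^*(X;\K)$ is monogenic. The ``if'' direction follows from the Eilenberg--Moore spectral sequence. The converse is due to McCleary~\cite{Mc} in positive characteristic, and follows from~\cite{VS} in characteristic zero.
\item[(2)] The pages $E^r(\Omega X)$ of the mod-$p$ homology Bockstein spectral sequence are connected cocommutative differential Hopf algebras~\cite{Br}. The page $E^r$ of a free chain complex $Y$ is a functor of $Y\otimes\Z/p^r$: it is the image of $H(Y/p^r)\to H(Y/p)$ modulo the image of the Bockstein $H(Y/p^{r-1})\to H(Y/p)$. The class $a$ is primitive and is a cycle on every page.
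\item[(3)] If $M$ is $(m-1)$-connected, then duality gives $H^j(\Mb;\pi)=0$ for $j>n-m$ and every abelian group $\pi$. The same holds after localization.
\end{itemize}

\begin{definition}
Let $\Lambda$ be a connected cocommutative Hopf algebra of finite type over a field. A primitive $a\in\Lambda_d$ has the \emph{extension property} if, for every homogeneous $c\in\Lambda_+$, there is a homomorphism of left $\Lambda$-modules $D\colon\Lambda_+\to\Lambda$, of degree $|c|-d$, with $D(a)=c$.
\end{definition}

Note that if $a=0$ has the extension property, then $\Lambda_+=0$.

\begin{lemma}\label{extension}
The class $a$ has the extension property in $H_*(\Omega\Mb;\K)$, and in $E^r(\Omega\Mb)$ for every prime $p$ and every $r\geq1$.
\end{lemma}

\begin{proof}
Work over $R=\K$ or $R=\Z/p^r$, and use a mapping cylinder to make $\alpha$ an inclusion. Let $C$ be the coalgebra of normalized chains on those singular simplices of $\Mb$ whose $1$-skeleton lies at the basepoint. Let $C'\subset C$ be spanned by $1$ and a simplex $\sigma$ that represents $S^{n-1}$ and has its boundary at the basepoint. Let $A$ be the cobar construction on $C$, with twisting cochain $\tau\colon C\to A$. By Adams' theorem~\cite{Ad}, $H(A)\cong H_*(\Omega\Mb;R)$ as algebras, and $\tau(\sigma)$ represents $a$.

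Choose $w\in C_n$ representing the fundamental class of $(\Mb,S^{n-1})$, so that $\partial w\in C'$. For a non-negatively graded differential left $A$-module $L$, the cap product $\varphi\mapsto\sum\pm w'\otimes\varphi(w'')$ is a chain map of degree $n$ between twisted complexes,
\begin{equation}\label{cap}
\Hom_\tau(C/C',L)\longrightarrow C\otimes_\tau L.
\end{equation}
If $L$ is concentrated in one degree, this is the ordinary cap product
\[H^j(\Mb,S^{n-1};L)\longrightarrow H_{n-j}(\Mb;L),\]
which is an isomorphism by duality for $M$. Both sides of~\eqref{cap} are exact in $L$ and preserve quasi-isomorphisms. As the pair is finite dimensional, their homology in a fixed degree vanishes when $L$ is sufficiently highly connected. Induction on the Postnikov truncations of $L$ therefore shows that~\eqref{cap} is always a quasi-isomorphism.

Take $L=A$. Evaluation on $\sigma$ gives a short exact sequence of complexes
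\[0\longrightarrow\Hom_\tau(C/C',A)\longrightarrow\Hom_\tau(C/R1,A)\longrightarrow A\longrightarrow0.\]
By~\eqref{cap}, the obstruction to lifting a class in $H_j(A)$ lies in $H_j(C\otimes_\tau A)$, which is zero for $j>0$. Since $A$ is the tensor algebra on the desuspension of $C/R1$, a cycle in the middle term is the same as a left $A$-linear chain map $D\colon A_+\to A$. So for every cycle $c\in A_+$ there is such a map $D$ with $D(\tau(\sigma))$ homologous to $c$.

For $R=\K$, pass to homology. For $R=\Z/p^r$, Observation~(2) shows that every class in $E^r$ is represented by a cycle of $A$, and that $D$ induces an $E^r$-linear map $E^r_+\to E^r$.
\end{proof}

The next lemma is the graded form of a standard fact about integrals~\cite{Sw}.

\begin{lemma}\label{integral}
Let $H$ be a connected cocommutative Hopf algebra, and let $b\neq0$ be homogeneous with $bH_+=0$. Then $H$ vanishes above degree $|b|$ and is spanned by $b$ in that degree.
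\end{lemma}

\begin{proof}
Let $\psi$ be the coproduct and let $x$ be homogeneous. Since $1\otimes x=\sum\psi(x')(Sx''\otimes1)$ and $\psi(b)\psi(H_+)=0$, we have
\[\psi(b)(1\otimes x)=\psi(b)(Sx\otimes1).\]
Compare components in $H_{|b|}\otimes H_{|x|}$. The left side gives $b\otimes x$. The right side gives $0$ if $|x|>|b|$, and $\pm Sx\otimes b$ if $|x|=|b|$.
\end{proof}

Given a primitive $a\in\Lambda_d$, let $I$ be the two-sided ideal it generates and let $H=\Lambda/I$, which is a Hopf algebra. There is a natural surjection of algebras
\[\pi\colon H*\K[a]\longrightarrow\gr\Lambda=\bigoplus_{r\geq0}I^r/I^{r+1}.\]

\begin{proposition}\label{free}
Suppose that $a$ has the extension property and that $\pi$ is not injective in degree $j$. Then there is an integer $t\leq j-d$ such that $\dim H_t=1$ and $H_s=0$ for all $s>t$.
\end{proposition}

\begin{proof}
Fix a homogeneous $c\in\Lambda_+$ and a module map $D$ with $D(a)=c$. Put $D(1)=0$, so that $D(xy)=D(x)\epsilon(y)\pm xD(y)$, where $\epsilon$ is the augmentation. Make $\Lambda\otimes\Lambda$ a bimodule by $x(u\otimes v)y=xu\otimes vy$, and define
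\[\theta(x)=\sum x'\otimes Sx'',\qquad\delta(x)=\sum\theta(Dx')\,x''.\]
Then $\theta(xy)=\sum\pm x'\theta(y)Sx''$. Substituting this and using the antipode identity gives
\[\delta(xy)=\delta(x)y\pm x\delta(y).\]
Also $\delta(a)=\theta(c)$, since $a$ is primitive. The Leibniz rule shows that $\delta(I^r)\subset\sum_{k+l=r-1}I^k\otimes I^l$ for $r\geq1$. So $\delta$ induces a map $\gr^r\Lambda\to\bigoplus_{k+l=r-1}\gr^k\Lambda\otimes\gr^l\Lambda$. Let $\overline\delta$ be its component in $H\otimes\gr^{r-1}\Lambda$. Only differentiation of the leftmost $a$ contributes to this component. Thus, if $b\in H$ and $w\in H*\K[a]$ involves $r-1$ copies of $a$, then
\begin{equation}\label{delta}
\overline\delta\,\pi(baw)=\sum\pm bc'\otimes S(c'')\pi(w).
\end{equation}

The kernel of $\pi$ is graded both by degree and by the number $r$ of copies of $a$. Choose a nonzero bihomogeneous $\xi\in\ker\pi$ of degree at most $j$, with $r$ minimal. Then $r\geq1$. Write $\xi=\sum_k b_kaw_k$, with the $b_k\in H$ nonzero and homogeneous, and the $w_k$ homogeneous and linearly independent. By minimality of $r$, the $\pi(w_k)$ are linearly independent.

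Let $e$ be the least degree of any $w_k$. By~\eqref{delta}, the part of $\overline\delta\pi(\xi)=0$ whose second factor has degree $e$ is
\[\sum_{|w_k|=e}\pm b_kc\otimes\pi(w_k).\]
So $b_kc=0$ in $H$ whenever $|w_k|=e$. This holds for every $c\in\Lambda_+$, so Lemma~\ref{integral} applies to such a $b_k$. Take $t=|b_k|\leq j-d$.
\end{proof}

Say that a graded vector space $V$ \emph{has a gap} if, for some $t\geq0$, we have $\dim V_t\leq1$ and $V_s=0$ for $t<s\leq t+d$.

\begin{lemma}\label{gap}
If $H_*(\Omega M;\K)$ has a gap, then $H^*(M;\K)$ is monogenic.
\end{lemma}

\begin{proof}
Let $A$ be a connected chain algebra model for $\Omega M$. Let $A'$ be the ideal consisting of the cycles of degree $t+1$ and all elements of higher degree. Then $H(A')=H_{>t}(A)$ and $H(A/A')=H_{\leq t}(A)$. For a left $A$-module $L$, put $T(L)=\operatorname{Tor}^A(\K,L)$. There is a spectral sequence $H_*(M)\otimes H(L)\Rightarrow T(L)$.

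It follows that $T(A/A')$ vanishes above degree $n+t$ and has dimension at most one in that degree. The gap implies that $T(A')$ vanishes below degree $n+t-1$. Since $T(A)=\K$, we have $T_j(A')\cong T_{j+1}(A/A')$ for $j\geq1$. Hence $T(A')$ is concentrated in degree $n+t-1$ and has dimension at most one.

The minimal semifree resolution of $A'$ therefore has at most one generator. That is, $A'$ is either acyclic or quasi-isomorphic to $A$ shifted by $n+t-1$. In both cases $\dim H_{j+n+t-1}(A)\leq\dim H_j(A)$ for all $j\geq0$. So the Betti numbers of $\Omega M$ are bounded, and Observation~(1) applies.
\end{proof}

The following comparison will be used both on chain algebras and on the pages of the Bockstein spectral sequence.

\begin{proposition}\label{compare}
Let $B$ be a connected differential graded algebra of finite type over $\K$, with a multiplicative filtration by subcomplexes $B=F^0\supset F^1\supset\cdots$ that is finite in each degree. Let $b\in F^1$ be a cycle of degree $d$, put $B'=B/F^1$, and suppose that the natural map $B'*\K[b]\to\gr B$ is an isomorphism. Write
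\[\phi\colon\Lambda=H(B)\longrightarrow\Lambda'=H(B')\]
for the induced map. Suppose that $\Lambda$ is a Hopf algebra in which $a=[b]$ has the extension property. Then:
\begin{itemize}
\item[(i)] if $\phi$ is onto, then $\ker\phi=I$ and $\pi\colon\Lambda'*\K[a]\to\gr\Lambda$ is an isomorphism;
\item[(ii)] if $\phi$ is not onto, then $\Lambda'$ has a gap.
\end{itemize}
\end{proposition}

\begin{proof}
The filtration gives a multiplicative spectral sequence $\Lambda'*\K[a]\Rightarrow\Lambda$ with edge homomorphism $\phi$, in which $a$ is a permanent cycle. Suppose that $\phi$ is onto in degrees less than $j$. Then every element of degree less than $j$ is a sum of products of permanent cycles. So in these degrees $F^r\Lambda/F^{r+1}\Lambda$ is spanned by products containing $r$ copies of $a$. Since the filtration is finite, $F^r\Lambda=I^r$ in these degrees. In particular, $H=\Lambda/I$ agrees with $\Lambda'$ in degrees less than $j$.

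If $\phi$ is onto in all degrees, then the spectral sequence collapses, and~(i) follows. Otherwise, let $j$ be the least degree in which $\phi$ is not onto. Some differential from degree $j$ to degree $j-1$ is then nonzero, so
\[\dim\Lambda_{j-1}<\dim(\Lambda'*\K[a])_{j-1}=\dim(H*\K[a])_{j-1}.\]
Thus $\pi$ is not injective in degree $j-1$. Proposition~\ref{free} gives $t$ with $t+d\leq j-1$, $\dim H_t=1$ and $H_s=0$ for $s>t$. As $H$ and $\Lambda'$ agree through degree $j-1$, this is a gap in $\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homology}]
Let $\overline A$ be an Adams--Hilton model~\cite{AH} for $\Mb$ over $\K$, and let $\tilde a\in\overline A$ be a cycle representing $a$. A model for $M$ is $A=\overline A*\K[e]$, with $\partial e=\tilde a$. Define
\[B=\overline A*\K[e]*\K[b],\qquad\partial e=\tilde a-b,\quad\partial b=0.\]
The inclusion $\overline A\to B$ is a quasi-isomorphism, since $B$ is obtained by freely adjoining $e$ and $\partial e$. Under it, $a=[b]$. Filter $B$ by powers of the ideal generated by $b$. Then $\gr B=A*\K[b]$ and $\phi=(\Omega i)_*$. By Lemma~\ref{extension}, Proposition~\ref{compare} applies.

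For part~(a), suppose that $H^*(M;\K)$ is not monogenic. By Lemma~\ref{gap} there is no gap, so $\phi$ is onto and has kernel $(a)$. The formula for the Poincar\'e series is the usual one for the free product $\Lambda'*\K[a]$.

Conversely, suppose that $\phi$ is onto. Then $H_*(\Omega\Mb)$ has the Poincar\'e series of $H_*(\Omega M)*\K[a]$. Take a nonzero homogeneous $u\in H_+(\Omega M)$. The words $a^kua^l$ are linearly independent, so the Betti numbers of $\Omega\Mb$ are unbounded. Hence $H^*(\Mb;\K)$ is not monogenic. It is a quotient of $H^*(M;\K)$, so the latter is not monogenic either.

For part~(b), an integral surjection is also a rational one, so by~(a) it forces $H^*(M;\Q)$ not to be monogenic. Suppose now that $H^*(M;\Q)$ is not monogenic, and fix a prime $p$. The rational Betti numbers of $\Omega M$ are bounded above by those of $E^r(\Omega M)$, so by Lemma~\ref{gap} no page has a gap. We claim that for every $r$ the map $E^r(\Omega\Mb)\to E^r(\Omega M)$ is onto with kernel $I=(a)$, and that
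\begin{equation}\label{pages}
\gr E^r(\Omega\Mb)\cong E^r(\Omega M)*\Fp[a].
\end{equation}
For $r=1$, apply Proposition~\ref{compare} to the algebra $B$ above. Given the claim for $r$, take $B$ to be $E^r(\Omega\Mb)$ with its Bockstein differential, filtered by powers of $I$. These are subcomplexes because $a$ is a cycle. By~\eqref{pages} and Lemma~\ref{extension}, Proposition~\ref{compare} applies again and gives the claim for $r+1$.

It remains to deduce a splitting. Let $g\colon X\to Y$ represent $\Omega i$ on free chain complexes over $\Z_{(p)}$. We may assume that $Y$ has a basis $\{x_\mu,y_\mu,z_\nu\}$ with $\partial y_\mu=p^{r_\mu}x_\mu$, $r_\mu\geq1$ and $\partial z_\nu=0$. The map $g$ is onto on every page, and hence on $E^\infty$ by finite type. Choose chains $\tilde y_\mu\in X$, with $\partial\tilde y_\mu=p^{r_\mu}\tilde x_\mu$, that lift the classes of $y_\mu$ in $E^{r_\mu}$. Choose cycles $\tilde z_\nu$ that lift the classes of $z_\nu$ in $E^\infty$. These choices define a chain map $s\colon Y\to X$.

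Modulo $p$, both $gs(x_\mu)-x_\mu$ and $gs(y_\mu)-y_\mu$ are combinations of those $x_\lambda$ with $r_\lambda<r_\mu$, while $gs(z_\nu)-z_\nu$ is a combination of the $x_\lambda$. So $gs$ is unitriangular modulo $p$, and is therefore an isomorphism. Thus $(\Omega i)_*$ is split onto at every prime. Since the homology groups are finitely generated, it is split onto integrally.
\end{proof}

\section{A general loop space splitting}

We now construct a right homotopy inverse for $\Omega i$ from a suitable self-map of $\Mb$. The geometric input is the complement of the diagonal. For a smooth manifold this is the configuration space of two points. In general we use Klein's theorem~\cite{K} that the diagonal of a simply-connected Poincar\'e duality complex of dimension $n\geq4$ admits a Poincar\'e embedding. This provides a homotopy pushout
\begin{equation}\label{diagonal}
\begin{CD}
T @>>> C\\
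@VVV @VVqV\\
M @>{\mathrm{diag}}>> M\times M
\end{CD}
\end{equation}
in which $T\to M$ is a fibration with fibre $S^{n-1}$. Its Thom class in $H^n(M\times M,C)$ maps, up to sign, to the class $U\in H^n(M\times M)$ dual to the diagonal.

By van Kampen's theorem, $C$ is simply-connected. By the Thom isomorphism, $(M\times M,C)$ is $(n-1)$-connected and $\pi_n(M\times M,C)\cong\Z$. So $\pm U$ is the primary obstruction to lifting through $q$. Let $\eta\in\pi_{n-1}(C)$ be the boundary of a generator. Write $\iota\colon F\to\Mb$ for the homotopy fibre of $i$.

\begin{lemma}\label{slices}
There are maps $j_1,j_2\colon\Mb\to C$ with $qj_1\simeq(i,*)$ and $qj_2\simeq(*,i)$, such that $F\stackrel{j_1\iota}{\longrightarrow}C\stackrel{q}{\longrightarrow}M\times M$ is a homotopy fibration.
\end{lemma}

\begin{proof}
Let $Y$ be the homotopy pullback of $q$ along $M\times *\to M\times M$. Taking homotopy fibres of~\eqref{diagonal} over the second factor gives a homotopy cofibration $S^{n-1}\to Y\to M$, so $Y$ is simply-connected. The class $U$ restricts to a generator of $H^n(M\times *)$, so $H^n(M,Y)\to H^n(M)$ is an isomorphism. Hence $Y\to M$ is a homology isomorphism below degree $n$, and $H_j(Y)=0$ for $j\geq n$.

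For dimensional reasons $i$ lifts to a map $\Mb\to Y$, and this is a homology isomorphism, hence a homotopy equivalence. Let $j_1$ be its composite with $Y\to C$. Then $i$ is a homotopy pullback of $q$, which gives the homotopy fibration. Exchanging the two factors defines $j_2$.
\end{proof}

For the rest of this section, localize all spaces at a nonempty set of primes $\mathcal P$, which may be the set of all primes. For a self-map $f$ of $\Mb$ and $p\in\mathcal P$, let
\[L_p(f)=\sum_{j\geq0}(-1)^j\operatorname{tr}\bigl(f^*\mid H^j(\Mb;\Fp)\bigr)\in\Fp.\]

\begin{lemma}\label{graph}
The map $(i,if)\colon\Mb\to M\times M$ has a lift $\Delta\colon\Mb\to C$ satisfying
\[\Delta\alpha=j_2f\alpha+\lambda\eta\quad\mbox{in }\pi_{n-1}(C),\]
where $\lambda\in\Z_{(\mathcal P)}$ and $\lambda\equiv\pm L_p(f)\pmod p$ for every $p\in\mathcal P$.
\end{lemma}

\begin{proof}
A lift $\Delta$ exists by Observation~(3). Make $\alpha$ an inclusion and take $i$ to be the map that collapses $S^{n-1}$. We obtain a map of pairs
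\[g=(i,f)\colon(\Mb,S^{n-1})\longrightarrow(M\times\Mb,\,*\times\Mb).\]
Over $*\times\Mb$, the map $1\times i\colon M\times\Mb\to M\times M$ has the lift $j_2$. Let $o\in H^n(M\times\Mb,*\times\Mb)$ be the primary obstruction to extending this lift. Its image in $H^n(M\times\Mb)$ is $\pm(1\times i)^*U$. This determines $o$, because $*\times\Mb$ is a retract of $M\times\Mb$.

Over $S^{n-1}$, the map $(1\times i)g$ has the two lifts $\Delta\alpha$ and $j_2f\alpha$, and the first extends over $\Mb$. So they differ by $\lambda\eta$, where $\pm\lambda$ is the obstruction to extending the second. By naturality, $\lambda=\pm\langle g^*o,[\Mb,S^{n-1}]\rangle$.

Let $\{b\}$ be a homogeneous basis of $H^*(M;\Fp)$, and let $\{b^\#\}$ be the dual basis under the cup product pairing. Modulo $p$ we have $U=\pm\sum(-1)^{|b|}b\times b^\#$, by the calculation in~\cite[Theorem~11.11]{MS}. The term with $|b|=0$ vanishes on $M\times\Mb$. Identifying $H^j(\Mb)$ with $H^j(M)$ for $j<n$, we obtain
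\[\lambda\equiv\pm\sum_{|b|>0}(-1)^{|b|}\langle b\cup f^*b^\#,[M]\rangle.\]
The bracket is the coefficient of $b^\#$ in $f^*b^\#$, and these $b^\#$ form a basis of $H^*(\Mb;\Fp)$. So the right side is $\pm L_p(f)$.
\end{proof}

\begin{theorem}\label{lefschetz}
Localize at $\mathcal P$. Suppose that $\Mb$ has a self-map $f$ such that, for every $p\in\mathcal P$,
\[L_p(f)=0\qquad\mbox{and}\qquad(\Omega f)_*(a)=0\ \mbox{ in }H_*(\Omega\Mb;\Fp).\]
Then $\alpha$ is inert, and $\Omega\Mb\simeq\Omega M\times\Omega\bigl(S^{n-1}\vee(S^{n-1}\wedge\Omega M)\bigr)$.
\end{theorem}

\begin{proof}
Let $\Delta$ be as in Lemma~\ref{graph}, and form the pointwise product of loops
\[\kappa=\Omega j_1\cdot\Omega(j_2f)\cdot(\Omega\Delta)^{-1}\colon\Omega\Mb\longrightarrow\Omega C.\]
The two components of $\Omega q\circ\kappa$ are $\Omega i\cdot(\Omega i)^{-1}$ and $\Omega(if)\cdot\Omega(if)^{-1}$, which are null homotopic. By Lemma~\ref{slices}, $\kappa$ lifts through $\Omega(j_1\iota)$ to a map $\tilde\kappa\colon\Omega\Mb\to\Omega F$. We will show that $\tilde\kappa\circ\Omega\iota$ is a homotopy equivalence. Fix $p\in\mathcal P$ and take coefficients in $\Fp$.

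First, $H^*(M)$ is not monogenic. If it were, then $H^*(\Mb)$ would be monogenic too, so $f^*$ would be either zero in positive degrees or an isomorphism. The first case gives $L_p(f)=1$. In the second case $(\Omega f)_*$ is an isomorphism, so $a=0$. Lemma~\ref{extension} then shows that $\Omega\Mb$, and hence $\Mb$, is acyclic, and again $L_p(f)=1$.

By Theorem~\ref{homology}, then, $(\Omega i)_*$ is onto with kernel $I=(a)$. Using $j_1$ and $j_2$, it follows that $(\Omega q)_*$ is onto. So the Serre spectral sequence of the principal fibration $\Omega F\to\Omega C\to\Omega(M\times M)$ collapses, and $(\Omega(j_1\iota))_*$ is injective.

By hypothesis, $(\Omega(j_2f))_*(a)=0$. By Lemma~\ref{graph} and the fact that $\lambda\equiv0\pmod p$, we also have $(\Omega\Delta)_*(a)=0$. Both are algebra maps, so both vanish on $I$. But $(\Omega\iota)_*$ sends $H_+(\Omega F)$ into $\ker(\Omega i)_*=I$. Hence the last two factors of $\kappa\circ\Omega\iota$ are trivial in reduced homology, and
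\[(\Omega(j_1\iota))_*(\tilde\kappa\circ\Omega\iota)_*=(\kappa\circ\Omega\iota)_*=(\Omega(j_1\iota))_*.\]
By injectivity, $(\tilde\kappa\circ\Omega\iota)_*$ is the identity.

This holds for every $p\in\mathcal P$, and $\Omega F$ is simply-connected and of finite type over $\Z_{(\mathcal P)}$. So $\tilde\kappa\circ\Omega\iota$ is a homotopy equivalence. Therefore $(\tilde\kappa,\Omega i)\colon\Omega\Mb\to\Omega F\times\Omega M$ induces an isomorphism on homotopy groups, and $\Omega i$ has a right homotopy inverse. Finally, when $\alpha$ is inert, \cite[Proposition~3.5]{BT2} identifies $F$ as $S^{n-1}\vee(S^{n-1}\wedge\Omega M)$.
\end{proof}

\section{Consequences}

We first apply Theorem~\ref{lefschetz} to sphere retracts, and then turn to the local statements.

\begin{proof}[Proof of Theorem~\ref{sphere}]
Let $s$ be a right homotopy inverse of $h$, and note that $k\leq n-2$. Define $f$ to be the composite
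\[\Mb\stackrel{h}{\longrightarrow}S^k\longrightarrow S^k\stackrel{s}{\longrightarrow}\Mb,\]
where the middle map has degree $(-1)^{k+1}$. Its Lefschetz number is $1+(-1)^k(-1)^{k+1}=0$.

The group $\pi_{n-1}(S^k)$ is finite unless $k$ is even and $n=2k$. In that case $h\alpha$ has Hopf invariant $\pm\langle x^2,[M]\rangle=0$. So in all cases $h\alpha$ has finite order. Since $H_*(\Omega S^k)$ is torsion-free, $(\Omega h)_*(a)=0$, and hence $(\Omega f)_*(a)=0$. Theorem~\ref{lefschetz} now applies.
\end{proof}

The integral part of Theorem~\ref{homology} gives a second source of retractions.

\begin{proposition}\label{moore}
Suppose that $H^*(M;\Q)$ is not monogenic and that $\Sigma\Omega\Mb$ is homotopy equivalent to a wedge of spheres and Moore spaces. Then $\alpha$ is inert. The same holds after localization.
\end{proposition}

\begin{proof}
By Theorem~\ref{homology}(b), $\Sigma\Omega i$ has a section on each integral homology group. Every homomorphism of abelian groups is realized by a map of simply-connected Moore spaces. So there is a wedge $X$ of such spaces and a map $X\to\Sigma\Omega\Mb$ whose composite with $\Sigma\Omega i$ is a homology isomorphism, hence a homotopy equivalence. Thus $\Sigma\Omega i$ has a right homotopy inverse. Composing it with the evaluation map $\Sigma\Omega\Mb\to\Mb$ and taking the adjoint gives a right homotopy inverse for $\Omega i$.
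\end{proof}

The proof of Theorem~\ref{primes}(a) removes even-dimensional classes one at a time, following the strategy of~\cite{T,BCHST}. We use sphere bundles that are defined integrally, which leaves us free to invert more primes at each stage.

\begin{proof}[Proof of Theorem~\ref{primes}(a)]
Since $M$ is finite and not rationally contractible, there is a least odd $k$ with $\pi_k(M)\otimes\Q\neq0$. We induct on $\sum_{j<k}\dim\pi_j(M)\otimes\Q$. Let $m$ be the least integer with $\pi_m(M)\otimes\Q\neq0$. Then $m<n$. Choose $s\colon S^m\to M$ and $x\in H^m(M;\Z)$ with $s^*x\neq0$, and note that $s$ factors through $\Mb$. We use Serre's theorem~\cite{Se} that any odd-dimensional integral class on a finite complex has a nonzero multiple induced by a map to a sphere.

If $m$ is odd, which covers the base of the induction, then Serre's theorem shows that $S^m$ retracts off $\Mb$ once finitely many primes are inverted. Theorem~\ref{sphere} applies.

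Suppose that $m$ is even. We construct a sphere bundle $S^{m-1}\to Z\stackrel{\rho}{\longrightarrow}M$, with $Z$ simply-connected, whose Euler class is nonzero on $s$. If $m=2$, choose $x$ and $s$ so that $s^*x$ is a generator, and take the circle bundle with Euler class $x$.

If $m>2$, Serre's theorem for $\Sigma M$ gives a map $M\to\Omega S^{m+1}$ that is nonzero on $s$. It factors through a stage $J_l(S^m)$ of the James construction. So it suffices to find a map $J_l(S^m)\to BU(m/2)$ whose top Chern class is nonzero on the bottom cell. Such a map exists for $l=1$. The obstruction to extending from $J_{l-1}$ to $J_l$ lies in the finite group $\pi_{lm-1}(BU(m/2))$. Precomposing with the self-map induced by a degree $N$ map of $S^m$ multiplies the obstruction by $N^l$, so it vanishes for suitable $N$. Let $Z$ be the sphere bundle of the resulting vector bundle over $M$.

In either case $Z$ is a Poincar\'e duality complex of dimension $n+m-1$~\cite{Q}. Invert finitely many primes so that $M$ is $(m-1)$-connected and the Euler class is a unit on $s$. If $\tilde s$ is the adjoint of $s$, then its composite with the connecting map $\Omega M\to S^{m-1}$ is a homotopy equivalence. So there is a homotopy equivalence
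\begin{equation}\label{cover}
\tilde s\cdot\Omega\rho\colon S^{m-1}\times\Omega Z\longrightarrow\Omega M.
\end{equation}
By Observation~(1), $H^*(Z;\Q)$ is not monogenic. By~\eqref{cover}, the inductive parameter of $Z$ is one less than that of $M$. So after inverting finitely many more primes, $\Omega\overline Z\to\Omega Z$ has a right homotopy inverse.

By~\eqref{cover}, $Z$ is locally $(m-1)$-connected. Observation~(3) shows that $\overline Z$ has no local cohomology above degree $n-1$. Hence $\overline Z\to Z\to M$ lifts through $i$, and therefore $\Omega\rho$ lifts through $\Omega i$. So does $\tilde s$. Thus the homotopy equivalence~\eqref{cover} lifts through $\Omega i$, and $\alpha$ is inert.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primes}(b)]
Localize at $p$. The condition on $p$ says that $n-m\leq m+2p-3$.

Suppose that the class $x$ is given. By the Hurewicz theorem there is a map $s\colon S^m\to\Mb$ with $s^*x$ a generator. The obstructions to lifting $x$ to a map $h\colon\Mb\to S^m$ lie in $H^{j+1}(\Mb;\pi_j(S^m))$ for $j>m$. By Observation~(3), only $j<m+2p-3$ matters. In this range $\pi_j(S^m)=0$, except when $m$ is even and $j=2m-1$, where the obstruction is a unit multiple of $x^2$. So $h$ exists, $hs$ is a homotopy equivalence, and Theorem~\ref{sphere} applies.

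Suppose instead that $n\leq3m-1$. Then $n-m\leq2m-1$ and $n-m\leq m+2p-3$. By the Freudenthal suspension theorem and the vanishing of the $p$-local stable stems in degrees $1$ to $2p-4$, the Hurewicz map of $\Mb$ is an isomorphism below degree $n-m$ and is onto in that degree. The top homology group $H_{n-m}(\Mb)\cong H^m(M)$ is torsion-free. So each cyclic summand of $H_*(\Mb)$ is realized by a map from a sphere or a Moore space, and $\Mb$ is a wedge of such spaces. Write $\Mb\simeq\Sigma Y$ accordingly. Then $\Sigma\Omega\Mb\simeq\bigvee_{j\geq1}\Sigma Y^{\wedge j}$. As $p$ is odd, this is again a wedge of spheres and Moore spaces~\cite{N}, and Proposition~\ref{moore} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rigid}]
By~\eqref{pages}, the Poincar\'e series of every Bockstein page of $\Omega M$ is determined by $\Mb$ and $n$. These series determine the integral homology groups, which proves~(a).

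For~(b), localize at $p$, and put $G=\Omega M$, $G'=\Omega N$ and $\Phi(X)=\Omega(S^{n-1}\vee(S^{n-1}\wedge X))$. By inertness and~\cite[Proposition~3.5]{BT2},
\[G\times\Phi(G)\simeq\Omega\Mb\simeq G'\times\Phi(G').\]
A connected $p$-local $H$-space of finite type is uniquely a finite type product of indecomposable spaces~\cite[Theorem~1.1]{HW}. Call the dimension of the first nonzero homotopy group of a factor its \emph{degree}.

Suppose inductively that $G$ and $G'$ have the same factors of degree less than $j$, and let $G_1$ be their product. Then $\Phi(G_1)$ is a factor of both $\Phi(G)$ and $\Phi(G')$, and the complementary factors are $(j+n-3)$-connected. So $\Phi(G)$ and $\Phi(G')$ have the same factors of degree $j$. By uniqueness, so do $G$ and $G'$. Hence $G\simeq G'$.
\end{proof}

\section{The case of small primes}

We finish with odd-primary analogues of the example $SU(3)$ from~\cite{BCHST}.

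\begin{proof}[Proof of Theorem~\ref{primes}(c)]
Let $\alpha_1\in\pi_{m+2p-3}(S^m)$ be the element of order $p$ detected by the Steenrod operation $P^1$. Let $B$ be the pullback of the unit tangent bundle of $S^{m+1}$ along $\Sigma\alpha_1$. It is an $S^m$-bundle over $S^{m+2p-2}$ with the required cohomology ring. Since $S^{m+1}$ has Euler number $2$, locally at $p$ we have $\overline B\simeq S^m\cup_{2\alpha_1}e^{m+2p-2}$.

The Adams--Hilton model of $\overline B$ has two generators $u$ and $v$, of even degrees $m-1$ and $m+2p-3$. So $H_*(\Omega\overline B;\Z)$ is the tensor algebra $T(u,v)$. The rational primitives form a free Lie algebra on $u$ and a class that differs from $v$ by a multiple of a power of $u$. Hence $a$, which is primitive of degree $|u|+|v|$, is a multiple of $uv-vu$. It is nonzero modulo $p$ by Lemma~\ref{extension}. By Theorem~\ref{homology}, $(\Omega i)_*$ in mod-$p$ homology is the abelianization $T(u,v)\to\Fp[u,v]$.

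The dual operation $P^1_*$ is a derivation, and $P^1_*u=0$. It commutes with the homology suspension, so $P^1_*v=\mu u$ for some $\mu\neq0$. In $\Fp[u,v]$ we have $P^1_*(v^p)=0$. A right homotopy inverse for $\Omega i$ would therefore give a preimage $w\in T(u,v)$ of $v^p$ with $P^1_*w=0$.

Grade $T(u,v)$ by the number of copies of $u$, which $P^1_*$ raises by one. The component of $w$ with no $u$ is $v^p$. So the component of $P^1_*w$ with one $u$ is
\[P^1_*(v^p)=\mu\sum_{j=0}^{p-1}v^juv^{p-1-j}\neq0,\]
a contradiction.
\end{proof}

Since only Steenrod operations were used, $\Omega i$ has no right inverse even stably in these examples, although it is split onto in integral homology. The same manifolds show that Theorem~\ref{lefschetz} reaches beyond sphere retracts.

\begin{example}
Take $m\geq5$, so that $\overline B$ is a suspension locally at $p$, and let $M=B\#(-B)$. Then $\Mb\simeq\overline B\vee\overline B$. No sphere retracts off $\Mb$ at $p$, because $P^1\colon H^m(\Mb)\to H^{m+2p-2}(\Mb)$ is an isomorphism. Let $f$ be the composite of the fold map $\Mb\to\overline B$, the self-map of degree $\frac{p+1}{2}$ on the suspension coordinate, and the inclusion of one wedge summand. The two summands have opposite orientations, so the fold map annihilates $\alpha$. Also, $L_p(f)=1-2\cdot\frac{p+1}{2}=0$. By Theorem~\ref{lefschetz}, the top cell of $B\#(-B)$ is inert at $p$, even though the top cell of neither summand is.
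\end{example}

\end{document}
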